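\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

\title{Optimal global hydrodynamic limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system with large, rough and ill-prepared data}
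\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the light particle limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system in the plane. The initial fluid velocity is any divergence-free field in $L^2$, and the initial distribution is any function in $L^2$ with a polynomial velocity weight. We prove that the solution converges in $L^\infty_{x,v}$ to that of the Navier-Stokes/Kramers-Smoluchowski system at the optimal rate $O(\e)$, uniformly on $[\tau,\infty)$ for every $\tau>0$. No smallness, preparation or differentiability of the data is needed. For nonnegative data of finite mass and kinetic energy, the estimate holds for every Deborah number $\e\in(0,1]$. For regular data it extends to $t=0$ with an explicit initial layer, and the macroscopic quantities are determined up to $O(\e^2)$.
\end{abstract}

\section{Introduction}

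\subsection{The model}
A dilute cloud of Brownian particles in a viscous incompressible fluid is described by a Vlasov-Fokker-Planck equation, coupled to the Navier-Stokes equations by the Stokes drag. When the particles are much lighter than the fluid, the dimensionless system is (see \cite{GJV})
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tf+\frac1\e v\cdot\nabla_xf=\frac1{\e^2}\div_v\big(\nabla_vf+(v-\e u)f\big),\\
&\partial_tu+u\cdot\nabla u+\nabla P-\Delta u=\frac1\e\int(v-\e u)f\d v,\qquad \div u=0,\\
&(f,u)|_{t=0}=(f^{in},u^{in}).
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^2$, $f(t,x,v)$ is the particle distribution, $u(t,x)$ is the fluid velocity, and $\e\in(0,1]$ is the Deborah number. Let $\M=(2\pi)^{-1}e^{-|v|^2/2}$. As $\e\to0$, one expects $(f,u)\to(m_0\M,u_0)$, where
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_tm_0+u_0\cdot\nabla m_0-\Delta m_0=0,\\
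&\partial_tu_0+u_0\cdot\nabla u_0+\nabla P_0-\Delta u_0=0,\qquad\div u_0=0,\\
&(m_0,u_0)|_{t=0}=(m_0^{in},u_0^{in}).
\end{aligned}\right.
\end{equation}

For fixed $\e$, global solutions with large data were constructed by Chae, Kang and Lee \cite{CKL}. Dechicha and Hmidi \cite{DH} recently treated less regular data on the torus and announced a sequel on the whole space. Our concern is with bounds that are uniform in $t$ and $\e$.

The limit was first justified by Goudon, Jabin and Vasseur \cite{GJV}, by compactness and without a rate. Choi and Jung \cite{CJ} used relative entropy to obtain the rate $O(\e)$ for weak solutions, and $O(\e^2)$ for the macroscopic quantities in negative Sobolev norms. Their result concerns well-prepared data, a regular limit and bounded time intervals. Fang, Qi and Wen \cite{FQW} treated strong solutions near a constant state.

The closest work is that of Li and Wen \cite{LW}, who proved global-in-time convergence in $L^\infty$ with vacuum and a large limit solution. They assume that $f^{in}/\sqrt\M\in H^4_xL^2_v\cap H^2_xH^2_v$, $u^{in}\in H^4$ and $(m_0^{in},u_0^{in})\in H^6$, and that $\e$ is small. They also require an initial energy to be small. This forces the particle flux $\int vf^{in}\d v$ to be small in $H^3$, and the macroscopic data of the two systems to be close.

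The present paper improves on \cite{LW} in three ways.
\begin{itemize}
\item We remove the smallness of the flux, the closeness of the data and all derivative assumptions. In place of an expansion of $f$, we use one corrector $Z$, defined by a heat equation. It absorbs the whole kinetic forcing in both macroscopic equations and is $O(\e)$ in the energy norm.
\item For physical data we remove the smallness of $\e$. The difficulty is that the entropy is not bounded below on $\R^2$. A truncated entropy shows that the fluid energy grows at most logarithmically, while the particles disperse at an algebraic rate. The solution therefore enters a perturbative regime, because the size of that regime depends only polynomially on the fluid energy (see (H2) below).
\item We replace the Gaussian velocity weight by a polynomial one. We also identify the initial layer and prove that the rate is optimal.
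\end{itemize}

Several tools come from earlier work. The moment identities behind $Z$ are classical, see \cite{GJV,CJ}. Restarting the estimates at a well-chosen time is used in \cite{LW}. Lemma \ref{lem:lin} combines the density in the variable $x+\e v$ (see \cite{Bl}), a Fourier distance as in \cite{GTW}, and the gain of one third of a derivative \cite{Bo}. For Fokker-Planck operators with polynomial weights see \cite{GMM}. Nash's inequality was combined with hypocoercivity in \cite{BDMMS}. The $L^2_tL^\infty$ bound for planar Navier-Stokes flows appears in \cite{CG}.

\paragraph{Notation}
\begin{itemize}
\item We fix $k>4$ and set $|\varphi|_k=\|\langle v\rangle^k\varphi\|_{L^2_v}$. For functions of $x$, $\|\cdot\|_\sigma$ is the norm of $H^\sigma(\R^2)$. For functions of $(x,v)$, $H^\sigma$ denotes the space with norm $\|f\|_\sigma=\|\langle v\rangle^kf\|_{H^\sigma_xL^2_v}$. We write $\|\cdot\|=\|\cdot\|_0$. The operators $\nabla,\div,\Delta$ without subscript act on $x$.
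\item $\L\varphi=\div_v(\nabla_v\varphi+v\varphi)$ and $\varphi^\perp=\varphi-\M\int\varphi\d v$. The Leray projector is $\P$.
\item $S_\kappa$ is the Fourier projection onto $\{|\xi|\le\kappa\}$, $w^\lo=S_{1/\e}w$ and $w^\hi=w-w^\lo$. The multiplier $\Lambda$ has symbol $\min\{|\xi|,\e^{-2/3}|\xi|^{1/3}\}$.
\item On the time interval under consideration,
\[
\|w\|_{\E^\sigma}=\sup_t\|w\|_\sigma+\|\nabla w\|_{L^2_tH^\sigma},\qquad \|w\|_\X=\|w\|_{\E^0}+\|w\|_{L^2_tL^\infty}.
\]
Ladyzhenskaya's inequality gives $\|w\|_{L^4_{t,x}}\le C\|w\|_{\E^0}$.
\item $[w]_0=\|w\|_{L^\infty}$, and $[w]_\sigma=\|w\|_{L^\infty}+\|\nabla w\|_{(\sigma-1/2)_+}$ for $\sigma>0$.
\item Constants never depend on $\e$ or on the length of the time interval, unless we say so.
\end{itemize}

\subsection{Global well-posedness of the target system}
For $w=w(x)$, $q=q(x)$ or $q(x,v)$, and $\sigma\ge0$, we have
\begin{equation}\label{prod}
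\|wq\|_\sigma\le C[w]_\sigma\|q\|_\sigma .
\end{equation}
This follows from Sobolev embedding and the Kato-Ponce inequality \cite{GO},
\[
\||\nabla|^\sigma(wq)\|_{L^2}\le C\|w\|_{L^\infty}\||\nabla|^\sigma q\|_{L^2}+C\||\nabla|^\sigma w\|_{L^p}\|q\|_{L^{r}},\qquad \tfrac1p+\tfrac1r=\tfrac12,
\]
with $p=2/\sigma$ if $0<\sigma\le\frac12$, and $p=4$ if $\sigma>\frac12$.

We also use three estimates for the heat equation:
\begin{align}
\|w\|_{\E^\sigma}&\le C\big(\|w(0)\|_\sigma+\|W\|_{L^2_tH^\sigma}\big)&&\text{if }(\partial_t-\Delta)w=\div W,\label{h1}\\
\|w\|_\X&\le C\big(\|w(0)\|+\|h_1\|_{L^1_tL^2}+\|h_2\|_{L^{4/3}_{t,x}}\big)&&\text{if }(\partial_t-\Delta)w=h_1+h_2,\label{h2}\\
\|\Delta w\|_{L^2_tH^\sigma}&\le\|h\|_{L^2_tH^\sigma}&&\text{if }(\partial_t-\Delta)w=h,\ w(0)=0.\label{h3}
\end{align}
All of these are energy estimates, except the $L^2_tL^\infty$ part of \eqref{h2}. For that part, Hilbert's inequality gives
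\[
\int_0^\infty\|e^{t\Delta}q\|_{L^\infty}^2\d t\le C\iint\frac{|\hat q(\xi)||\hat q(\xi')|}{|\xi|^2+|\xi'|^2}\d\xi\d\xi'\le C\|q\|^2,
\]
which handles $w(0)$ and $h_1$. For $h_2$, use $\|e^{t\Delta}\|_{L^{4/3}\to L^\infty}\le Ct^{-3/4}$ and the Hardy-Littlewood-Sobolev inequality in time.

\begin{proposition}\label{prop:limit}
Let $\sigma\ge0$, $\|(m_0^{in},u_0^{in})\|_\sigma\le K$ and $\div u_0^{in}=0$. Then \eqref{limit} has a unique global solution in $\E^0$, and $\|(m_0,u_0)\|_\X+\|(m_0,u_0)\|_{\E^\sigma}\le C(K,\sigma)$. Moreover, $\sup_{t\ge\tau}\|(m_0,u_0)\|_{s}\le C(K,s,\tau)$ for all $s,\tau>0$.
\end{proposition}
\begin{proof}
Existence, uniqueness and the $\E^0$ bound are classical \cite[Chapter 5]{BCD}. The transport terms lie in $L^{4/3}_{t,x}$, so \eqref{h2} gives the $\X$ bound. A bound in $\E^{(\sigma-1/2)_+}$ implies $[u_0]_\sigma\in L^2_t$. Then \eqref{prod}, \eqref{h1} and Gr\"onwall's inequality give a bound in $\E^\sigma$, and we conclude by induction. Finally, an $\E^\sigma$ bound controls the $H^{\sigma+1}$ norm at some point of any given time interval. Restarting there finitely many times proves the last claim.
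\end{proof}

\subsection{The error system}
Define the moments
\[
a=\int f\d v,\quad b=\int vf\d v,\quad \Theta=\int(v\otimes v-I)f\d v,\quad Q=\int(v\otimes v-I)\otimes v\,f\d v,
\]
and the drag force $F=b/\e-au$. Since $k>4$,
\begin{equation}\label{mom}
|a|\le C|f|_k,\qquad |b|+|\Theta|+|Q|\le C|f^\perp|_k .
\end{equation}
Integrating the kinetic equation against $1$, $v$ and $v\otimes v-I$ gives
\begin{equation}\label{momeq}
\partial_ta+\frac1\e\div b=0,\qquad \e\partial_tb+\nabla a+\div\Theta=-F,\qquad \e\partial_t\Theta+\frac2\e\Theta=N,
\end{equation}
where $N=u\otimes b+b\otimes u-\div Q$. We define the corrector $Z$ by
\begin{equation}\label{Z}
(\partial_t-\Delta)Z=F+\nabla a=-\e\partial_tb-\div\Theta,\qquad Z(0)=0 .
\end{equation}
Then
\begin{equation}\label{corrected}
(\partial_t-\Delta)(a+\div Z)=-\div(au),\qquad(\partial_t-\Delta)(u-\P Z)=-\P\div(u\otimes u).
\end{equation}
Hence the errors $\phi=a+\div Z-m_0$ and $\psi=u-\P Z-u_0$ solve
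\begin{equation}\label{error}
\left\{\begin{aligned}
(\partial_t-\Delta)\phi&=-\div\big((a-m_0)u+m_0(u-u_0)\big),\\
(\partial_t-\Delta)\psi&=-\P\div\big(u\otimes(u-u_0)+(u-u_0)\otimes u_0\big).
\end{aligned}\right.
\end{equation}
This system contains no singular term. The kinetic part will be measured on $[0,T]$ by
\[
\G_\sigma=\sup_t\|f\|_\sigma+\e^{-1}\|f^\perp\|_{L^2_tH^\sigma}+\|\Lambda f\|_{L^2_tH^\sigma}+\|uf\|_{L^2_tH^\sigma}.
\]
By \eqref{mom}, $\|F\|_{L^2_tH^\sigma}\le C\G_\sigma$.

For $\gamma>0$, the change of unknowns
\begin{equation}\label{scale}
(f,u)\longmapsto\big(\gamma^2f(\gamma^2t,\gamma x,v),\ \gamma u(\gamma^2t,\gamma x)\big)
\end{equation}
replaces $\e$ by $\e/\gamma$ in \eqref{sys}. The corresponding change leaves \eqref{limit} invariant. The quantities $\|u\|_\X$, $\|u^{in}\|$, $\e\|f^{in}\|$, $\e\|\nabla u^{in}\|$ and $\iint(1+|v|^2)f^{in}$ are unchanged.

\subsection{Main results}
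By a solution of \eqref{sys} we mean a distributional solution with $f\in C_tH^0$ and $u\in C_tL^2\cap\X$ on compact time intervals. We always assume that $\div u^{in}=\div u_0^{in}=0$ and that, for some $K\ge1$ of any size,
\begin{equation}\label{K}
\e\|f^{in}\|+\|u^{in}\|+\|(m_0^{in},u_0^{in})\|\le K .
\end{equation}
Put $B=1+\|u^{in}\|$. We need \emph{one} of the following conditions, where $C_0,c_0>0$ depend only on $k$:
\begin{itemize}
\item[(H1)] $\e\|f^{in}\|\le\exp(-C_0B^4)$;
\item[(H2)] $\e(\|f^{in}\|+\|\nabla u^{in}\|)\le c_0B^{-5}$;
\item[(H3)] $f^{in}\ge0$ and $\iint(1+|v|^2)f^{in}\d x\d v\le K$.
\end{itemize}
Every bounded family of data satisfies (H1) for small $\e$, and (H3) places no restriction on $\e$. Let $a^{in},b^{in}$ be the moments of $f^{in}$, and set
\begin{align*}
\delta_0&=\e\|f^{in}\|+\|(a^{in}-m_0^{in},u^{in}-u_0^{in})\|,\\
\delta_s&=\e\|f^{in}\|_s+\|(a^{in}-m_0^{in},u^{in}-u_0^{in})\|_{s-1}\qquad(s\ge1).
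\end{align*}
These numbers need not be small. For the natural choice $(m_0^{in},u_0^{in})=(a^{in},u^{in})$ they reduce to $\e\|f^{in}\|$ and $\e\|f^{in}\|_s$. The initial layer is $f^I(t)=e^{t\L/\e^2}(f^{in})^\perp$.

\begin{theorem}\label{thm1}
Let $\e\in(0,1]$, and assume \eqref{K} and one of {\rm(H1)--(H3)}. The constants below depend only on $K$, $k$ and $s$.

{\rm(i)} System \eqref{sys} has a unique global solution. On $[0,\infty)$,
\begin{equation}\label{main0}
\|u\|_\X\le C,\qquad \G_0\le C\|f^{in}\|,\qquad\|u-u_0\|_{\E^0}\le C\delta_0 .
\end{equation}

{\rm(ii)} Let $s>2$ and $\e\|f^{in}\|_s+\|u^{in}\|_s+\|(m_0^{in},u_0^{in})\|_{s-1}\le K$. Then for all $t>0$,
\begin{gather}
\|f-m_0\M-f^I\|_{L^\infty_{x,v}}+\|u-u_0\|_{L^\infty}+\|(a-m_0,u-u_0)\|_{s-1}\le C\delta_s,\label{main1}\\
\|f^I\|_{L^\infty_{x,v}}\le C\big(1+\e t^{-1/2}\big)e^{-t/\e^2}\|f^{in}\|_s.\label{layer}
\end{gather}

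{\rm(iii)} Let $s>2$ and $\|f^{in}\|_s+\|u^{in}\|_s\le K$. Let $(\tilde m_0,\tilde u_0)$ solve \eqref{limit} with data $(a^{in}-\e\div b^{in},\,u^{in}+\e\P b^{in})$. Then for all $t\ge0$,
\begin{equation}\label{main2}
\big\|a-\tilde m_0-\e e^{-t/\e^2}\div b^{in}\big\|_{s-2}+\big\|u-\tilde u_0+\e e^{-t/\e^2}\P b^{in}\big\|_{s-2}\le C\e^2 .
\end{equation}
\end{theorem}

\begin{remark}
Under the assumptions of \cite{LW}, with their constant $\eta$ small enough, {\rm(H1)} holds. Part {\rm(ii)} with $s=3$, together with \eqref{ou1}--\eqref{ou2} for the layer, then recovers the $L^\infty$ estimates of \cite[Theorems 1.1 and 1.2]{LW}. If $b^{in}=0$, part {\rm(iii)} gives the rate $\e^2$ of \cite{CJ} in a positive Sobolev norm and for all time.
\end{remark}

The second theorem shows that, after the layer, uniform convergence requires no regularity of the data.

\begin{theorem}\label{thm2}
Let $\e\in(0,1]$, and assume only \eqref{K} and one of {\rm(H1)--(H3)}. Then for all $t\ge\e^2$,
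\begin{equation}\label{main3}
\min\{t,1\}\,\|f-m_0\M\|_{L^\infty_{x,v}}+\min\{t,1\}^{1/2}\,\|u-u_0\|_{L^\infty}\le C(K,k)\,\delta_0 .
\end{equation}
\end{theorem}

The rate $\e$ cannot be improved.

\begin{proposition}\label{prop:sharp}
Fix $f^{in},u^{in}\in H^0$, and take $(m_0^{in},u_0^{in})=(a^{in},u^{in})$. If $0<t_1<t_2$ and $m_0\not\equiv0$ on $(t_1,t_2)$, then
\[
\liminf_{\e\to0}\e^{-1}\|f-m_0\M\|_{L^\infty((t_1,t_2)\times\R^4)}>0 .
\]
If the data lie in $H^s$ with $s>2$, then $\e^{-1}\|(u-u_0)|_{t=\e}\|\to\|\P b^{in}\|$ as $\e\to0$.
\end{proposition}

\begin{remark}
Two cases remain open here. We do not treat data that change sign, or have infinite mass or kinetic energy, when both {\rm(H1)} and {\rm(H2)} fail. Nor do we treat distributions that have only finite entropy and moments, which \cite{CJ} allows when they are well prepared.
\end{remark}

Section \ref{sec:apriori} bounds $\|u\|_\X$ uniformly in time and in $\e$. Theorem \ref{thm1} is proved in Section \ref{sec:thm1}. Theorem \ref{thm2} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:thm2}.

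\section{\textit{A priori} estimates}\label{sec:apriori}
This section proves the following two statements.

\begin{proposition}\label{prop:local}
For $f^{in},u^{in}\in H^0$, system \eqref{sys} has a unique solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u\|_{\X(0,T)}\to\infty$ as $T\to T_{\max}$.
\end{proposition}

\begin{theorem}\label{thm:apriori}
Under \eqref{K} and one of {\rm(H1)--(H3)}, we have $T_{\max}=\infty$ and $\|u\|_{\X(0,\infty)}\le C(K,k)$.
\end{theorem}

\subsection{Estimates for the kinetic equation}
Let $\check f(t,\xi,v)$ be the Fourier transform of $f$ in $x$, and $\hat f(t,\xi,\eta)$ its transform in $(x,v)$. The equation $\partial_tf+v\cdot\nabla f-\L f=S$ becomes
\begin{equation}\label{fourier}
\partial_t\hat f+(\eta-\xi)\cdot\nabla_\eta\hat f+|\eta|^2\hat f=\hat S .
\end{equation}
Its unique solution is
\begin{equation}\label{duh}
\hat f(t,\xi,\eta)=e^{-q_t}\hat f(0,\xi,\eta_t)+\int_0^te^{-q_\tau}\hat S(t-\tau,\xi,\eta_\tau)\d\tau,
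\end{equation}
where $\eta_\tau=\xi+e^{-\tau}(\eta-\xi)$ and $q_\tau=\int_0^\tau|\eta_r|^2\d r$.

\begin{lemma}\label{lem:lin}
Let $f^{in}\in H^\sigma$ and $W\in L^2_tH^\sigma$. The solution of $\partial_tf+\e^{-1}v\cdot\nabla f-\e^{-2}\L f=\e^{-1}\div_vW$ belongs to $C_tH^\sigma$, and
\[
\sup_t\|f\|_\sigma+\e^{-1}\|f^\perp\|_{L^2_tH^\sigma}+\|\Lambda f\|_{L^2_tH^\sigma}\le C\big(\|f^{in}\|_\sigma+\|W\|_{L^2_tH^\sigma}\big).
\]
\end{lemma}
\begin{proof}
By density we may assume that $f^{in}$ and $W$ are Schwartz functions. By the change of variables $(t,\xi)\mapsto(t/\e^2,\e\xi)$, it suffices to take $\e=1$ and prove, for each $\xi$,
\begin{equation}\label{perxi}
\sup_t|\check f|_k^2+\int\Big(|\check f^\perp|_k^2+\min\{|\xi|^2,|\xi|^{2/3}\}|\check f|_k^2\Big)\d t\le C\mathcal A,\qquad\mathcal A=|\check f(0)|_k^2+\int|\check W|_k^2\d t .
\end{equation}
Write $\omega=\langle v\rangle^k$.

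\emph{High frequencies.} We have
\[
\omega\L\varphi=\L(\omega\varphi)-2\div_v(\varphi\nabla_v\omega)+(\Delta_v\omega-v\cdot\nabla_v\omega)\varphi .
\]
So $w=\omega\check f$ solves the same equation as $\check f$, with a source $\div_vW'+h'$ satisfying $\|W'\|_{L^2_v}+\|h'\|_{L^2_v}\le C(|\check f|_k+|\check W|_k)$. Put $y=|\xi|^{-4/3}\xi\cdot\eta$ and $\mu=\pi+\arctan y$. Then $3<2\mu<10$ and
\[
|\eta\cdot\nabla_\eta\mu|\le1,\qquad\xi\cdot\nabla_\eta\mu=\frac{|\xi|^{2/3}}{1+y^2}\ge|\xi|^{2/3}-|\eta|^2 .
\]
Multiply \eqref{fourier} for $\hat w$ by $2\mu\overline{\hat w}$, take the real part and integrate. This gives
\[
\ddt\int\mu|\hat w|^2\d\eta+\int\big(|\eta|^2+|\xi|^{2/3}\big)|\hat w|^2\d\eta\le C\int|\hat w|^2\d\eta+C|\check W|_k^2 .
\]
For $|\xi|\ge R_0$, with $R_0=R_0(k)$ large, the first term on the right is absorbed and \eqref{perxi} follows.

\emph{Low frequencies.} Let $|\xi|\le R_0$. Define the function $e_\xi(v)$ by
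\[
\hat e_\xi(\eta)=\exp\big(\tfrac32|\xi|^2-\xi\cdot\eta-\tfrac12|\eta|^2\big).
\]
Then $(\L-i\xi\cdot v)e_\xi=-|\xi|^2e_\xi$, $\hat e_\xi(\xi)=1$ and $|e_\xi-\M|_k\le C|\xi|$. By \eqref{fourier}, $n(t)=\hat f(t,\xi,\xi)$ solves $n'+|\xi|^2n=i\xi\cdot\hat W(t,\xi,\xi)$. Hence
\begin{equation}\label{n}
\sup_t|n|^2+|\xi|^2\int|n|^2\d t\le C\mathcal A .
\end{equation}
The remainder $\varphi=\check f-ne_\xi$ solves the equation with source $S=\div_v\check W-i\xi\cdot\hat W(t,\xi,\xi)e_\xi$. Both $\hat\varphi$ and $\hat S$ vanish at $\eta=\xi$. Since $\|\hat W\|_{W^{1,\infty}_\eta}\le C|\check W|_k$, we have $|\hat S|\le C|\eta-\xi|\,|\check W|_k$.

Let $d(t)=\sup_\eta|\hat\varphi|/|\eta-\xi|$. As $|\eta_\tau-\xi|=e^{-\tau}|\eta-\xi|$, formula \eqref{duh} gives
\[
d(t)\le Ce^{-t}|\check f(0)|_k+C\int_0^te^{-(t-t')}|\check W|_k\d t',\qquad\text{so that}\quad\int d^2\d t\le C\mathcal A .
\]
Next we test the equation for $\varphi$ with $\omega^2\bar\varphi$. Since $\Delta_v\omega^2+2\omega^2-v\cdot\nabla_v\omega^2\le C-2\omega^2$, we obtain
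\[
\ddt|\varphi|_k^2+|\varphi|_k^2+|\nabla_v\varphi|_k^2\le C\|\varphi\|_{L^2_v}^2+C|\check W|_k^2 .
\]
Splitting at $|\eta|=\varrho$ shows that $\|\varphi\|_{L^2_v}^2\le C_\varrho d^2+\varrho^{-2}|\nabla_v\varphi|_k^2$. Taking $\varrho$ large gives $\sup_t|\varphi|_k^2+\int|\varphi|_k^2\d t\le C\mathcal A$. Together with \eqref{n} and $\check f^\perp=\varphi^\perp+n(e_\xi-\M)^\perp$, this proves \eqref{perxi}.
\end{proof}

The kinetic equation in \eqref{sys} corresponds to $W=-uf$. Suppose that $u$ is given with $[u]_\sigma\in L^2_t$. By \eqref{prod} and Lemma \ref{lem:lin}, the equation is uniquely solvable in $C_tH^\sigma$, by contraction on intervals where $\int[u]_\sigma^2\d t$ is small. The lemma and Gr\"onwall's inequality give
\begin{equation}\label{G}
\G_\sigma\le C\big(\|f^{in}\|_\sigma+\|uf\|_{L^2_tH^\sigma}\big),\qquad\G_\sigma\le C\|f^{in}\|_\sigma\exp\Big(C\int[u]_\sigma^2\d t\Big).
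\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Given $\bar u$ in a ball of $\X(0,T)$, solve the kinetic equation with drift $\bar u$. By \eqref{G} and Lemma \ref{lem:lin}, the resulting force $F$ is a bounded Lipschitz function of $\bar u$ with values in $L^2_tL^2$. Its bounds in $L^1_tL^2$ therefore carry a factor $\sqrt T$.

Let $u$ be the Leray solution with force $F$ and datum $u^{in}$. If $\|F\|_{L^1_tL^2}\le1$, the energy estimate and \eqref{h2} give $\|u\|_\X\le CB^2$. The usual two-dimensional difference estimate and \eqref{h2} show that $u\in\X$ is a Lipschitz function of $F\in L^1_tL^2$.

So $\bar u\mapsto u$ is a contraction on a ball of radius $CB^2$, for a time $T$ that depends only on $\|f^{in}\|$ and $B$. The same bounds give uniqueness. The continuation criterion follows from \eqref{G}.
\end{proof}

\subsection{Estimates for the corrector and the fluid velocity}
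Put $Y=\e b-\frac{\e^2}2\div\Theta$. By the last equation in \eqref{momeq}, the right-hand side of \eqref{Z} equals $-\partial_tY-\frac\e2\div N$. Therefore
\begin{equation}\label{Zlo}
Z^\lo=-Y^\lo+e^{t\Delta}Y^\lo(0)-\int_0^te^{(t-t')\Delta}\Big(\Delta Y+\frac\e2\div N\Big)^\lo\d t',\qquad\|Y^\lo\|_\sigma\le C\e\|f^\perp\|_\sigma .
\end{equation}

\begin{lemma}\label{lem:Z}
We have $\|Z\|_{\E^\sigma}\le C\e\G_\sigma$ and $\|\P Z\|_{L^2_tL^\infty}\le C\e\G_0(1+\|u\|_{L^2_tL^\infty})$.
\end{lemma}
\begin{proof}
Since $\|a^\hi\|_\sigma\le\e\|\Lambda a\|_\sigma$, we can write $(F+\nabla a)^\hi=\div W$ with $\|W\|_{L^2_tH^\sigma}\le C\e\G_\sigma$. So \eqref{h1} bounds $Z^\hi$. For the low frequencies,
\[
(\partial_t-\Delta)(Z+\e b)^\lo=-\div(\Theta+\e\nabla b)^\lo .
\]
By \eqref{mom}, both $\|(\Theta+\e\nabla b)^\lo\|_{L^2_tH^\sigma}$ and $\|\e b^\lo\|_{\E^\sigma}$ are at most $C\e\G_\sigma$. Now \eqref{h1} gives the first claim.

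For the second claim we use $\|w^\hi\|_{L^\infty}\le C\e\|\Delta w\|$ and $\|w^\lo\|_{L^\infty}\le C\e^{-1}\|w^\lo\|$. As $(\partial_t-\Delta)\P Z=\P F$, estimate \eqref{h3} gives $\|\P Z^\hi\|_{L^2_tL^\infty}\le C\e\G_0$.

Now apply $\P$ to \eqref{Zlo}. By \eqref{h3}, the term $Y^\lo$ and the contributions of $\Delta Y$ and $\e\div\div Q$ are $O(\e^2\G_0)$ in $L^2_tL^2$. Hence they are $O(\e\G_0)$ in $L^2_tL^\infty$. The remaining terms are bounded by \eqref{h2}, because $\|Y^\lo(0)\|\le C\e\G_0$ and
\[
\e\|\div(u\otimes b+b\otimes u)^\lo\|_{L^1_tL^2}\le C\|u\|_{L^2_tL^\infty}\|b\|_{L^2_tL^2}\le C\e\G_0\|u\|_{L^2_tL^\infty}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:u}
There is $c_1>0$ such that, if $\e\G_0\le c_1$ on $[0,T]$, then $\|u\|_{\E^0}\le CB$ and $\|u\|_\X\le CB^2$ on $[0,T]$. These constants depend only on $k$.
\end{lemma}
\begin{proof}
Let $z=\P Z$. By \eqref{corrected} and $\div u=0$,
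\[
\frac12\ddt\|u-z\|^2+\|\nabla(u-z)\|^2=-\int u\otimes u:\nabla z\d x .
\]
Thus $\|u\|_{\E^0}^2\le C(\|u^{in}\|^2+\|z\|_{\E^0}^2+\|z\|_{\E^0}\|u\|_{\E^0}^2)$. For small $c_1$, Lemma \ref{lem:Z} gives the first bound. Then \eqref{h2} gives $\|u-z\|_\X\le CB^2$, so $\|u\|_\X\le CB^2+Cc_1(1+\|u\|_\X)$. The last term is absorbed.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:apriori} under (H1).}
As long as $\e\G_0\le c_1$, Lemma \ref{lem:u} and \eqref{G} give $\e\G_0\le C\e\|f^{in}\|e^{CB^4}$. This is at most $c_1/2$ if $C_0$ is large. Since $\G_0$ is continuous in $T$ and equals $\|f^{in}\|$ at $T=0$, the bound persists up to $T_{\max}$. Lemma \ref{lem:u} and Proposition \ref{prop:local} finish the proof.\qed

\paragraph{Proof of Theorem \ref{thm:apriori} under (H2).}
By \eqref{scale} we may take $\e=1$. Put $\delta=\|f^{in}\|+\|\nabla u^{in}\|$ and $\Gamma=\delta+\G_0$. Suppose that $\Gamma\le c_1$ on $[0,T]$, so that $\|u\|_{\E^0}\le CB$. In the plane $\int(u\cdot\nabla u)\cdot\Delta u\d x=0$, and hence
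\[
\|\Delta u\|_{L^2_tL^2}\le\|\nabla u^{in}\|+\|F\|_{L^2_tL^2}\le C\Gamma .
\]
Agmon's inequality $\|u\|_{L^\infty}^2\le C\|u\|\|\Delta u\|$ then yields $\|u\|_{L^4_tL^\infty}\le C(B\Gamma)^{1/2}$.

For $\kappa\in(0,1]$, set $\alpha=S_\kappa(a-\div b)$ and $f'=f-\alpha\M$. Then $f'=f^\perp+\big((1-S_\kappa)a+S_\kappa\div b\big)\M$, so $\sup_t\|f'\|\le C\Gamma$ and $\|f'\|_{L^2_tH^0}\le C\Gamma/\kappa$. Consequently
\begin{equation}\label{uf'}
\|uf'\|_{L^2_tH^0}\le\|u\|_{L^4_tL^\infty}\|f'\|_{L^4_tH^0}\le CB^{1/2}\kappa^{-1/2}\Gamma^{3/2}.
\end{equation}
By \eqref{momeq},
\[
(\partial_t-\Delta)\alpha=\div S_\kappa(-au+\div\Theta+\Delta b).
\]
We test with $\alpha$, and use $\int\alpha u\cdot\nabla\alpha\d x=0$ and $|a-\alpha|\le C|f'|_k$. This gives
\[
\|\alpha\|_{\E^0}\le C\big(\delta+\kappa\Gamma+\|uf'\|_{L^2_tH^0}\big).
\]
Also $\|u\alpha\|_{L^2_tL^2}\le CB\|\alpha\|_{\E^0}$. The first inequality in \eqref{G} and \eqref{uf'} now imply
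\[
\Gamma\le C\big(B\delta+B\kappa\Gamma+B^{3/2}\kappa^{-1/2}\Gamma^{3/2}\big).
\]
Choosing $\kappa=1/(2CB)$, we obtain $\Gamma\le C_1(B\delta+B^2\Gamma^{3/2})$ with $C_1\ge1$.

If $\delta\le c_0B^{-5}$ with $c_0$ small, then $4C_1B\delta\le c_1$, and the bound $\Gamma\le4C_1B\delta$ improves itself to $\Gamma\le2C_1B\delta$. At $T=0$ we have $\Gamma\le2\delta$, so the bound persists up to $T_{\max}$. As before, $T_{\max}=\infty$ and $\|u\|_\X\le CB^2$.\qed

\subsection{Estimates for nonnegative data}
We now prove Theorem \ref{thm:apriori} under (H3), by showing that (H2) holds at some later time. By \eqref{scale} we take $\e=1$. Constants in this subsection depend on $K$ and $k$. Fix $T\ge3$ and put $\ell=\log T$. In Steps 1--3 we work on an arbitrary interval $[0,T']$ with $T'\le T$ and $T'<T_{\max}$.

The kinetic computations in Steps 1 and 2 concern the linear equation with the given drift $u$. To justify them, mollify $u$ in $x$, and approximate $f^{in}$ in $H^0\cap L^1(\langle v\rangle^2)$ by nonnegative functions in $C_c^\infty$. The approximate solutions are nonnegative, smooth and rapidly decreasing in $(x,v)$, and they conserve mass. By Lemma \ref{lem:lin} and dominated convergence, they converge to $f$ in $C_tH^0$, and their forces converge to $F$ in $L^2_tL^2$. The inequalities below pass to the limit by Fatou's lemma. In particular, $f\ge0$ and $\iint f\le K$.

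\paragraph{Step 1: a truncated entropy.}
Let $\lambda=1/T$ and
\[
\mathcal H=\iint\Big[(f+\lambda\M)\log\Big(1+\frac f{\lambda\M}\Big)-f\Big]\d x\d v\ge0 .
\]
We have
\[
\iint f\log\Big(1+\frac f\M\Big)\le\mathcal H+K,\qquad\mathcal H(0)\le\iint f^{in}\Big(f^{in}+\log(2\pi T)+\frac{|v|^2}2\Big)\le C\ell .
\]
Put $p=\nabla_vf+(v-u)f$, so that $F=\int p\d v$. Integration by parts gives $\ddt\mathcal H=-\iint p\cdot(p+uf)/(f+\lambda\M)$. Therefore
\[
\ddt\mathcal H+\int u\cdot F\d x=-\iint\frac{p\cdot(p-\lambda\M u)}{f+\lambda\M}\le-\frac12\iint\frac{|p|^2}{f+\lambda\M}+\frac\lambda2\|u\|^2\le-\frac12D+\frac\lambda2\|u\|^2,
\]
where $D=\int|F|^2/(1+a)\d x$. The last step is the Cauchy-Schwarz inequality in $v$. Adding the fluid energy identity and using $\lambda t\le1$, we get
\begin{equation}\label{ent}
\sup_t\Big(\|u\|^2+\iint f\log\Big(1+\frac f\M\Big)\Big)+\int\big(\|\nabla u\|^2+D\big)\d t\le C\ell .
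\end{equation}

\paragraph{Step 2: the unweighted norm.}
Let $y(t)=\|f(t)\|_{L^2_{x,v}}$. Testing the equation with $f$ gives $yy'\le y^2$, whatever the drift. Thus
\begin{equation}\label{y1}
y(t)\le e^{t-t'}y(t')\qquad(t'\le t).
\end{equation}
For $\tau\le1$, the identity $\eta_{\tau-r}=e^r(\eta_\tau-(1-e^{-r})\xi)$ gives
\[
q_\tau\ge\int_0^{\tau/2}|\eta_\tau-\theta\xi|^2\d\theta\ge c\big(\tau|\eta_\tau|^2+\tau^3|\xi|^2\big),
\qquad\text{so}\quad|\xi|^{1/4}|\eta_\tau|e^{-q_\tau}\le C\tau^{-7/8}.
\]
Since $L^{8/5}\subset\dot H^{-1/4}$, we also have $\|uf\|_{L^2_v\dot H^{-1/4}_x}\le C\|u\|_{L^8}\,y$. Apply \eqref{duh} from an integer time $j$, with $S=-\div_v(uf)$ and $|\hat f(j)|\le K$. For $t\in[j+\frac12,j+1]$ we obtain
\[
y(t)\le C+C\int_j^t(t-t')^{-7/8}\|u(t')\|_{L^8}\,y(t')\d t' .
\]
Averaging over these $t$ and using \eqref{y1} on both sides,
\[
y(j+1)\le C_2+C_2\beta_j\,y(j),\qquad\beta_j=\int_j^{j+1}\|u\|_{L^8}\d t .
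\]
By \eqref{ent} and $\|u\|_{L^8}^{8/3}\le C\|u\|^{2/3}\|\nabla u\|^2$, we have $\sum_j\beta_j^{8/3}\le C\ell^{4/3}$. So at most $C\ell^{4/3}$ indices satisfy $C_2\beta_j>\frac12$. At those indices, $\max\{y(j),2C_2\}$ grows by a factor at most $e$. At all other indices it does not grow. Hence
\begin{equation}\label{y2}
\sup_ty\le\exp(C\ell^{4/3}).
\end{equation}

\paragraph{Step 3: the fluid velocity in $L^2_tL^\infty$.}
The set $\{f\le\M e^{|v|^2/4}\}$ contributes at most $2$ to $a=\int f\d v$. On its complement, $|v|^2\le4\log(1+f/\M)$. Splitting the complement at $|v|=\varrho$ and optimizing in $\varrho$ gives
\[
a\le2+a',\qquad a'=C\|f\|_{L^2_v}^{2/3}\Big(\int f\log\Big(1+\frac f\M\Big)\d v\Big)^{1/3}.
\]
By \eqref{ent} and \eqref{y2}, $\|a'\|_{L^{3/2}}\le\exp(C\ell^{4/3})$. Now $|F|\le(\sqrt3+\sqrt{a'})\,|F|/\sqrt{1+a}$, and $L^2+L^{6/5}\subset H^{-2/3}$. So \eqref{ent} gives
\[
\|F\|_{L^2_tH^{-2/3}}\le J:=\exp(C\ell^{4/3}).
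\]
Let $z_1=\int_0^te^{(t-t')\Delta}\P F\d t'$. By \eqref{h2} and \eqref{ent}, $\|u-z_1\|_\X\le C\ell$, and therefore $\|z_1\|_{\E^0}\le C\ell$. Split the frequencies at $T^{-1/2}$ and $J^3$, and use the Cauchy-Schwarz inequality on each part:
\[
\|z_1\|_{L^\infty}\le CT^{-1/2}\|z_1\|+C\ell^{2/3}\|\nabla z_1\|+CJ^{-1}\|\Delta z_1\|_{-2/3}.
\]
With \eqref{h3} and \eqref{G}, we conclude that
\begin{equation}\label{polylog}
\|u\|_\X^2\le C\ell^4,\qquad\sup_t\|f\|^2\le\exp(C\ell^4).
\end{equation}
Since $T$ is arbitrary, $T_{\max}=\infty$, and all the bounds above hold on $[0,T]$.

\paragraph{Step 4: dispersion.}
Put $\mathcal D=\|f^\perp\|^2+\|\Lambda f\|^2$. Since $|\hat a|\le K$, we have $\|a\|^2\le C\varrho^2+\varrho^{-2}\|\Lambda a\|^2$ for $0<\varrho\le1$. This gives the Nash-type inequality $\|f\|^2\le C(\mathcal D+\sqrt{\mathcal D})$.

By \eqref{polylog}, there is an interval $I\subset[0,T]$ of length at least $cT/\ell^4$ with $\int_I\|u\|_{L^\infty}^2\d t\le1$. Let $L=\sqrt T$ and $[t,t+L]\subset I$. By \eqref{G}, some $t'\in[t,t+L]$ satisfies $\mathcal D(t')\le C\|f(t)\|^2/L$. Applying \eqref{G} again from $t'$, we find for large $T$ that
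\[
\|f(t+L)\|^2\le C\|f(t')\|^2\le C\Big(\frac{\|f(t)\|^2}L+\frac{\|f(t)\|}{\sqrt L}\Big)\le\frac12\|f(t)\|^2+\frac CL .
\]
The interval $I$ contains at least $c\sqrt T/\ell^4-1$ consecutive intervals of length $L$. For large $T$ this number far exceeds $\ell^4$. So \eqref{polylog} and iteration give $\|f\|^2\le C/L$ throughout the last of them. By \eqref{ent}, that interval contains a time $t_*$ with
\[
\|f(t_*)\|+\|\nabla u(t_*)\|\le C\ell^{1/2}T^{-1/4},\qquad\|u(t_*)\|\le C\ell^{1/2}.
\]
Now fix $T=T(K,k)$ large enough that these bounds imply (H2) at time $t_*$. The case (H2) bounds $\|u\|_\X$ on $[t_*,\infty)$, and \eqref{polylog} bounds it on $[0,t_*]$. This completes the proof of Theorem \ref{thm:apriori}.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}
From now on, constants depend on $K$, $k$ and the Sobolev index. We use (H1)--(H3) only through the bound $\|u\|_\X\le C$. Every estimate of this section can therefore be restarted at a later time.

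\paragraph{Proof of (i).}
Theorem \ref{thm:apriori} and \eqref{G} give the first two bounds in \eqref{main0}. By Lemma \ref{lem:Z}, $\|Z\|_{\E^0}\le C\e\|f^{in}\|$. Applying \eqref{h1} to the second equation in \eqref{error}, we get
\[
\|u-u_0\|_{\E^0(0,t)}^2\le C\delta_0^2+C\int_0^t\big([u]_0^2+[u_0]_0^2\big)\|u-u_0\|^2\d t' .
\]
Gr\"onwall's inequality gives the third bound.\qed

\begin{lemma}\label{lem:reg}
Let $s\ge0$ and $\e\|f^{in}\|_s+\|u^{in}\|_s\le K$. Then $\G_s\le C\|f^{in}\|_s$ and $\|u\|_{\E^s}\le C$. If moreover $s\ge1$ and $\|(m_0^{in},u_0^{in})\|_{s-1}\le K$, then $\|(a-m_0,u-u_0)\|_{\E^{s-1}}\le C\delta_s$.
\end{lemma}
\begin{proof}
Let $0<\sigma\le s$, and suppose that $u$ is bounded in $\E^{(\sigma-1/2)_+}$. Then $\int[u]_\sigma^2\d t\le C$. So $\G_\sigma\le C\|f^{in}\|_\sigma$ by \eqref{G}, and $\|Z\|_{\E^\sigma}\le C$ by Lemma \ref{lem:Z}. By \eqref{corrected}, $w=u-\P Z$ solves the linear equation
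\[
(\partial_t-\Delta)w=-\P\div\big(u\otimes(w+\P Z)\big).
\]
By \eqref{prod} and \eqref{h1}, this equation is uniquely solvable in $\E^0$ and in $\E^\sigma$, and $\|w\|_{\E^\sigma}\le C$. The first claim follows by induction, in steps of at most $\frac12$.

For the second claim, let $\sigma=s-1$ and $g=[u]_\sigma+[u_0]_\sigma+[m_0]_\sigma$. Then $\int g^2\d t\le C$ by the first claim and Proposition \ref{prop:limit}. From \eqref{error}, \eqref{prod} and \eqref{h1},
\begin{equation}\label{stab}
\|(\phi,\psi)\|_{\E^\sigma(0,t)}^2\le C\|(\phi,\psi)(0)\|_\sigma^2+C\int_0^tg^2\|(a-m_0,u-u_0)\|_\sigma^2\d t' .
\end{equation}
We have $(a-m_0,u-u_0)=(\phi-\div Z,\psi+\P Z)$ and $\|Z\|_{\E^s}\le C\e\|f^{in}\|_s$. Gr\"onwall's inequality concludes the proof.
\end{proof}

\paragraph{Proof of (ii).}
We have $H^{s-1}\subset L^\infty$ and $f-m_0\M-f^I=(a-m_0)\M+r$, where $r=f^\perp-f^I$. In view of Lemma \ref{lem:reg}, it remains to bound $r$ and $f^I$.

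The semigroup $e^{\tau\L}$ is a dilation followed by a Gaussian convolution:
\[
\widehat{e^{\tau\L}\varphi}(\eta)=\hat\varphi(e^{-\tau}\eta)\,e^{-(1-e^{-2\tau})|\eta|^2/2}.
\]
Hence, for $2\le p\le q\le\infty$ and $j\in\{0,1\}$,
\begin{align}
\|e^{\tau\L}\nabla_v^j\varphi\|_{L^q_v}&\le C\tau^{-\frac j2-\frac1p+\frac1q}\|\varphi\|_{L^p_v}&&(\tau\le1),\label{ou1}\\
\|e^{\tau\L}\varphi\|_{L^q_v}&\le Ce^{-\tau}\sup_\eta|\hat\varphi(\eta)|/|\eta|&&(\tau\ge1).\label{ou2}
\end{align}
The last supremum is at most $\||v|\varphi\|_{L^1_v}$ if $\int\varphi\d v=0$, and at most $\|W\|_{L^1_v}$ if $\varphi=\div_vW$. This proves \eqref{layer}.

Put $G=\|f^{in}\|_s$. By Lemma \ref{lem:reg} and $s>2$, we have $|u|\le C$ and $|f|_k+|\nabla f|_k\le CG$ at every $(t,x)$. Fix $x$ and use the time $\tau=t/\e^2$. Then
\[
r(\tau)=-\e\int_0^\tau e^{(\tau-\tau')\L}\big[\div_v(uf)+(v\cdot\nabla f)^\perp\big](\tau')\d\tau' .
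\]
By \eqref{ou2}, the range $\tau-\tau'\ge1$ contributes $O(\e G)$ to every $L^q_v$ norm with $q\ge2$. On the remaining range we first use \eqref{ou1} with $(p,q)=(2,4)$. This gives $\|r\|_{L^4_v}\le C\e G$, and so
\[
\|f\|_{L^4_v}=\|a\M+f^I+r\|_{L^4_v}\le CG(1+\tau^{-1/4}).
\]
We now use \eqref{ou1} with $q=\infty$, taking $p=4$ for the first source term and $p=2$ for the second:
\[
\|r(\tau)\|_{L^\infty_v}\le C\e G+C\e G\int_{(\tau-1)_+}^\tau(\tau-\tau')^{-3/4}\big(1+\tau'^{-1/4}\big)\d\tau'\le C\e G .
\]
This proves \eqref{main1}.\qed

\paragraph{Proof of (iii).}
Here $\G_s\le C$. We first claim that
\begin{equation}\label{Z2}
Z=\e\big(e^{t\Delta}-e^{-t/\e^2}\big)b^{in}+Z_2,\qquad\sup_t\|Z_2\|_{s-1}\le C\e^2 .
\end{equation}
For the high frequencies, $\|w^\hi\|_{s-1}\le\e\|w\|_s$, so Lemma \ref{lem:Z} suffices.

For the low frequencies we use \eqref{Zlo}. The right-hand side of $\e\partial_tb+b/\e=au-\nabla a-\div\Theta$ is bounded in $H^{s-1}$. Hence $Y=\e e^{-t/\e^2}b^{in}+O(\e^2)$ in $H^{s-1}$, uniformly in time. By \eqref{h1}, the integral in \eqref{Zlo} is bounded in $H^{s-1}$ by
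\[
C\|Y^\lo\|_{L^2_tH^s}+C\e\|N\|_{L^2_tH^{s-1}}\le C\e\|f^\perp\|_{L^2_tH^s}\le C\e^2 .
\]
This proves \eqref{Z2}.

In the definition of $(\phi,\psi)$, replace $(m_0,u_0)$ by $(\tilde m_0,\tilde u_0)$ and $Z$ by $Z-\e e^{t\Delta}b^{in}$. System \eqref{error} still holds, now with $(\phi,\psi)(0)=0$. Moreover,
\[
a-\tilde m_0=\phi+\e e^{-t/\e^2}\div b^{in}-\div Z_2,\qquad u-\tilde u_0=\psi-\e e^{-t/\e^2}\P b^{in}+\P Z_2 .
\]
Apply \eqref{stab} with $\sigma=s-2$. The functions $u,\tilde u_0,\tilde m_0$ are bounded in $\E^{s-1}$ and $s-1>1$, so $g$ is bounded in $L^2_t\cap L^\infty_t$. The layer terms therefore contribute at most $C\e^2\int_0^\infty e^{-2t/\e^2}\d t\le C\e^4$, and $Z_2$ contributes at most $C\e^4$. Gr\"onwall's inequality gives $\sup_t\|(\phi,\psi)\|_{s-2}\le C\e^2$, and \eqref{main2} follows.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}
We show that the solution becomes regular, and close to the limit, before time $3/4$. We then restart Theorem \ref{thm1}(ii).

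\subsection{Estimates for rough data}
\begin{lemma}\label{lem:rough}
Under the assumptions of Theorem \ref{thm2}, we have $\|a-m_0\|_{L^2(0,1;L^2)}\le C\delta_0$. For $t\ge\frac14$,
\begin{equation}\label{smooth}
\|f(t)\|_3\le C\|f^{in}\|,\qquad\|(u,m_0,u_0)(t)\|_3\le C .
\end{equation}
\end{lemma}
\begin{proof}
Apply Duhamel's formula to the first equation in \eqref{error}, with $\|\nabla e^{t\Delta}\|_{L^{4/3}\to L^2}\le Ct^{-3/4}$:
\[
\|a-m_0\|\le\|\div Z\|+\delta_0+C\int_0^t(t-t')^{-3/4}\big(\|u\|_{L^4}\|a-m_0\|+\|m_0\|_{L^4}\|u-u_0\|\big)\d t' .
\]
Convolution with $t^{-3/4}$ maps $L^{4/3}_t$ to $L^2_t$. By Lemma \ref{lem:Z} and \eqref{main0}, the terms not containing $a-m_0$ are $O(\delta_0)$ in $L^2(0,1)$. Divide $[0,1]$ into a bounded number of intervals on which $\|u\|_{L^4_{t,x}}$ is small. Absorbing the term with $a-m_0$ on each interval in turn proves the first claim.

Next, suppose that $\|f(t_0)\|_\sigma\le C\|f^{in}\|$ and $\|u(t_0)\|_\sigma\le C$. Since $\e\le1$, the symbol of $\Lambda$ is at least $|\xi|^{1/3}$ for $|\xi|\ge1$. So Lemma \ref{lem:reg}, started at $t_0$, gives
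\[
\int_{t_0}^{t_0+1/36}\|f\|_{\sigma+1/3}^2\d t\le C\|f^{in}\|^2,\qquad\int_{t_0}^{t_0+1/36}\|u\|_{\sigma+1}^2\d t\le C .
\]
At some time in this interval, the assumption therefore holds with $\sigma+\frac13$ in place of $\sigma$. Starting from $t_0=\sigma=0$, we reach $\sigma=3$ in nine steps, before time $\frac14$. Lemma \ref{lem:reg} and Proposition \ref{prop:limit} then give \eqref{smooth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem:rough} and \eqref{main0}, there is a time in $(\frac14,\frac12)$ at which $\|(a-m_0,u-u_0)\|\le C\delta_0$. In view of \eqref{smooth}, we may apply Lemma \ref{lem:reg} from that time with $s=1$. This gives a time in $(\frac12,\frac58)$ at which the same bound holds in $H^1$. Applying the lemma from there with $s=2$ gives a time $t_0\in(\frac58,\frac34)$ with
\[
\e\|f(t_0)\|_3+\|(a-m_0,u-u_0)(t_0)\|_2\le C\delta_0 .
\]
We now use \eqref{main1} and \eqref{layer} from $t_0$, with $s=3$. For $t\ge1$, the layer issued from $t_0$ is at most $Ce^{-1/(4\e^2)}\|f^{in}\|\le C\delta_0$. This proves \eqref{main3} for $t\ge1$.

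For $\e^2\le t<1$, apply \eqref{scale} with $\gamma=\sqrt t$. The new Deborah number $\e/\gamma$ is at most $1$. Conditions \eqref{K} and (H1)--(H3) are preserved, and $\delta_0$ does not increase. The estimate at time $1$ for the rescaled solution is exactly \eqref{main3} at time $t$.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}
Condition (H1) holds for small $\e$. By \eqref{sys} and Theorem \ref{thm2},
\[
\e^{-1}\L(f-m_0\M)=\e\partial_tf+v\cdot\nabla f+\div_v(uf)\longrightarrow(\nabla m_0-m_0u_0)\cdot v\,\M
\]
in the sense of distributions on $(t_1,t_2)\times\R^4$. The limit is not zero, because
\[
\int(\nabla m_0-m_0u_0)\cdot\nabla m_0\d x=\|\nabla m_0\|^2 .
\]
Hence $\e^{-1}(f-m_0\M)$ cannot tend to zero in $L^\infty$ along any sequence $\e\to0$. This is the first claim.

For the second claim, \eqref{main0} and \eqref{main2} give $\sup_t\|\tilde u_0-u_0\|\le C\e$. Both $u_0$ and $\tilde u_0$ are bounded in $L^\infty_{t,x}$. Applying \eqref{h1} to the equation for their difference, we get
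\[
\|\tilde u_0-u_0-\e e^{t\Delta}\P b^{in}\|\le C\e\sqrt t .
\]
At $t=\e$, estimate \eqref{main2} gives $\|u-\tilde u_0\|\le C\e^2$. Therefore $\e^{-1}(u-u_0)|_{t=\e}\to\P b^{in}$ in $L^2$.\qed

\end{document}
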